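\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\f}{{\mathbf f}}
\newcommand{\g}{{\mathbf g}}
\newcommand{\h}{{\mathbf h}}
\newcommand{\p}{{\mathbf p}}

\title{Regularity of Homotopies that Remove an Isolated Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57R45; Secondary 13C40, 14J26, 14P15, 57R25,
  58K45, 58K60}
\keywords{Isolated zero; index of a vector field; determinantal
  representation; cubic surface}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

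\begin{abstract}
Let $f:\re^n\to\re^q$ have an isolated zero, with no topological
obstruction to removing it.  Coffman and Lebl asked whether the zero
can be made to disappear at once under a homotopy as regular as $f$.
For vector fields, $q=n$, we answer all four versions of their
question: yes in the $\cc^1$ class, and yes exactly when $n\le2$ in
the smooth, real analytic, and polynomial classes.  Some polynomial
vector field on $\re^3$ has a zero of index $0$ that no $\cc^4$-small
perturbation removes, and there are polynomial counterexamples for all
$n\ge q\ge3$.  For real analytic maps to the plane, the H\"older
continuous homotopy of Coffman and Lebl is improved to $\cc^1$ for
every $n$, and to real analytic for $n\le3$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The index is the only obstruction to removing an isolated zero of a
continuous vector field $\f$.  When it vanishes, there is a continuous
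family $F(\vec x,t)$, starting at $\f$, that has no nearby zero at any
time $t\ne0$ (\cite{d84}).  Coffman and Lebl \cite{cl} extended this
to maps $\f:\re^n\to\re^q$, replacing index $0$ by the condition that
the zero be ``locally inessential.''  Their Theorem 4.1 gives a
continuous semialgebraic $F$ for continuous semialgebraic $\f$.  Their
Theorem 5.1, for real analytic $\f$ and $q=2$, gives a H\"older
continuous $F$ that is real analytic away from one point.  Their
Question 4.3 asks whether $F$ can be chosen $\cc^1$, smooth, real
analytic, or polynomial whenever $\f$ is.  We know of no later
improvement of these results.

The answer turns out to depend on the dimensions.  The following table
lists what is proved here; a question mark is a case we leave
undecided.
\begin{center}
\begin{tabular}{l|c|c|c}
 & $\cc^1$ & smooth & real analytic, polynomial\\\hline
$q=1$ & yes & yes & yes\\
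$n<q$ & yes & ? & yes\\
$n=q=2$ & yes & yes & yes\\
$n=3$, $q=2$ & yes & ? & yes\\
$n\ge4$, $q=2$ & yes & ? & ?\\
$n=q\ge3$, or $n>q=3$ & yes & no & no\\
$n>q\ge4$ & criterion in Theorem \ref{c1} & no & no
\end{tabular}
\end{center}

In Section \ref{secc1} we show that $F$ can always be made Lipschitz,
and we determine exactly when it can be made $\cc^1$.  For real
analytic $\f$, these homotopies are real analytic away from one point,
so Theorem \ref{c1} strengthens Theorem 5.1 of \cite{cl} and extends it
to every $q$.  Section \ref{secan} eliminates the exceptional point for
$q=2$ and $n\le3$, by writing $\f$ in terms of the determinant of a
Hermitian matrix.  Section \ref{secsm} deduces the result for smooth
planar vector fields.

The negative answers are in Section \ref{secex}.  The main one, Theorem
\ref{field}, is a homogeneous vector field on $\re^3$, with components
of degrees $3$, $4$, $5$, built from a point of order $4$ on a plane
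cubic.  Its index is $0$, but every $\cc^4$-close vector field has a
zero.  Example \ref{hopf} answers a further question from the
introduction of \cite{cl}: it is a polynomial map whose zero is removed
by a semialgebraic homotopy and by no $\cc^1$ homotopy.

Two other lines of work are close to this one.  Simon and Titus
\cite{st} and Anker \cite{anker} constructed nonvanishing perturbations
of vector fields with control on derivatives.  Teissier's problem, on
deforming a real function so that it has no real critical points, is
the analogue for gradient fields; for two variables see Gusein-Zade
\cite{gz} and Gonz\'alez-Ram\'{\i}rez and Luengo \cite{gl}.  The maps
below are not assumed to be gradients.

\section{Notation}\label{secnot}

The isolated zero is placed at the origin, and neighborhoods of the
origin are shrunk without comment.  The real zero set of $\f$ is
$V(\f)$.  Smooth means $\cc^\infty$, and flat means that all
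derivatives, including the function itself, tend to $0$ at the origin.

\begin{defn}[\cite{cl}]
  An isolated zero of a continuous map $\f:(\re^n,\vec0)\to\re^q$ is
  \underline{locally inessential} if the restriction of $\f$ to a small
  sphere is null-homotopic in $\re^q\setminus\{\mathbf0\}$.
\end{defn}
For $q=n$ this says that the index is $0$.  It is automatic if $n<q$ or
$q=2<n$.

\begin{defn}
  A \underline{removal} of $\f$ is a continuous map $F$ from a
  neighborhood of $(\vec0,0)\in\re^n\times\re$ to $\re^q$, such that
  $F(\vec x,0)=\f(\vec x)$, and $F(\vec x,t)\ne\mathbf0$ for $t\ne0$.
\end{defn}
Up to rescaling $t$, Question 4.3 of \cite{cl} asks for a removal in
the same regularity class as $\f$.

\begin{prop}[\cite{cl}, Theorems 4.1, 4.5, and the proof of Corollary 4.4]\label{known}
  A continuous map with an isolated zero has a removal if and only if
  the zero is locally inessential.  If a polynomial map with an isolated
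  zero has a real analytic removal, then it has a polynomial removal.
  \qed
\end{prop}

\begin{notation}\label{flat}
  Given countably many continuous functions $M_j>0$ on $(0,\delta]$,
  there is a smooth $\eta>0$ on $(0,\delta]$ with
  $M_j(t)\eta^{(i)}(t)\to0$ as $t\to0$, for all $i,j\ge0$.  One takes
  $\eta=\sum c_k\psi_k$, with a dyadic partition of unity $\psi_k$ and
  constants $c_k>0$ decreasing fast enough.  A \underline{sufficiently
    flat} $\eta$ is one chosen this way, for bounds $M_j$ given by the
  context, and extended as an even smooth function with $\eta(0)=0$.
\end{notation}

\section{Lipschitz and $\cc^1$ homotopy}\label{secc1}

The constructions in this Section multiply a nonvanishing extension by
a small positive function.  For $q=n$, single $\cc^1$-small
perturbations are the subject of \cite{st} and \cite{anker}.  The
points of Theorem \ref{c1} are the regularity in $(\vec x,t)$ jointly,
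and an obstruction that appears only for $n>q$.

\begin{lem}\label{damp}
  Let $\f$ be $\cc^r$, $1\le r\le\infty$, with a locally inessential
  zero.  Then $\f$ has a Lipschitz removal $F$ that is $\cc^r$ away from
  the origin and equals $\f(\vec x)$ for $\|\vec x\|\ge2|t|$.  If the
  $r$-jet of $\f$ at the origin is zero, then $F$ is $\cc^r$, with zero
  $r$-jet.
\end{lem}
\begin{proof}
  Let $F_0$ be a continuous removal.  The map $H_0(\vec x,t)=F_0(\vec
  x,\max\{|t|-2\|\vec x\|,0\})$ vanishes only at the origin, and equals
  $\f(\vec x)$ for $|t|\le2\|\vec x\|$.  On a punctured ball,
  approximate $H_0$ to within $\frac12\|H_0\|$ by a smooth map, and
  patch the two together with a cutoff function.  This gives a
  nonvanishing $\cc^r$ map $H$ on the punctured ball, equal to $\f(\vec
  x)$ for $|t|\le\|\vec x\|$.

  Let $\chi(\vec x,t)\in[0,1]$ be homogeneous of degree $0$ and smooth
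  away from the origin, with $\chi=0$ for $\|\vec x\|\le|t|$ and
  $\chi=1$ for $\|\vec x\|\ge2|t|$.  Put $F(\vec0,0)=\mathbf0$, and
  elsewhere
  $$F=\chi\,\f+(1-\chi)\,\eta(t)H.$$
  This is a positive multiple of $H$, so it does not vanish.  The second
  term is supported in $\|\vec x\|\le2|t|$, and for sufficiently flat
  $\eta$ its derivatives of order $\le r$ tend to zero at the origin.
  Since $D^j\chi=O(\|(\vec x,t)\|^{-j})$, the first term has bounded
  first derivatives.  If the $r$-jet of $\f$ is zero, then the
  derivatives of order $\le r$ of the first term also tend to zero.
\end{proof}

Let $\f$ be $\cc^1$ with an isolated zero, and let $D\f(\vec0)$ have
rank $k<n$.  Then also $k<q$.  After a linear change in the target, and
a change of coordinates in the source as regular as $\f$,
\begin{equation}\label{normal}
  \f(\vec u,\vec v)=(\vec u,\h(\vec u,\vec v)),\qquad
  \vec u\in\re^k,\quad D\h(\vec0,\vec0)=0.
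\end{equation}
Call $\h_0(\vec v)=\h(\vec0,\vec v)$, from $\re^{n-k}$ to $\re^{q-k}$,
the \underline{reduced map}.

\begin{lem}\label{reduce}
  The homotopy class of $\f$ on a small sphere is, up to sign, the
  $k$-fold suspension of the class of $\h_0$.  If $\f$ has a $\cc^r$
  removal, $1\le r\le\infty$, then so does $\h_0$.
\end{lem}
\begin{proof}
  The maps $(\vec u,\h(s\vec u,\vec v))$, $0\le s\le1$, vanish only at
  the origin, which gives the first claim.  Let $F=(F',F'')$ be a
  $\cc^r$ removal, with $F'\in\re^k$.  By the Implicit Function Theorem,
  $F'=\mathbf0$ has a $\cc^r$ solution $\vec u=\varphi(\vec v,t)$ with
  $\varphi(\vec v,0)=\vec0$.  Then $F''(\varphi(\vec v,t),\vec v,t)$ is a
  removal of $\h_0$.
\end{proof}

\begin{thm}\label{c1}
  Let $\f:(\re^n,\vec0)\to\re^q$ be $\cc^1$, with a locally inessential
  zero.  Then:
  \begin{itemize}
  \item $\f$ has a Lipschitz removal;
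  \item $\f$ has a $\cc^1$ removal if and only if $D\f(\vec0)$ is
    injective or the reduced map has a locally inessential zero;
  \item in particular, $\f$ has a $\cc^1$ removal if $n\le q$ or
    $q\le3$.
  \end{itemize}
  If $\f$ is real analytic, then these removals can be chosen real
  analytic away from $(\vec0,0)$.
\end{thm}
\begin{proof}
  If $D\f(\vec0)$ is injective, then $n<q$, because a local
  diffeomorphism has index $\pm1$.  For $\mathbf e$ outside the image of
  $D\f(\vec0)$, the immersion $\f(\vec x)+t\mathbf e$ has all the
  claimed properties.  So assume (\ref{normal}).

  The first claim is in Lemma \ref{damp}.  Necessity in the second
  follows from Lemma \ref{reduce} and Proposition \ref{known}.
  Conversely, if the zero of $\h_0$ is locally inessential, Lemma
  \ref{damp} gives a $\cc^1$ removal $K(\vec v,t)$ of $\h_0$.  Choose a
  smooth, compactly supported $\kappa$ on $\re^k$ with
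  $\kappa(\vec0)=1$, and for $t\ne0$ put
  $$F(\vec u,\vec v,t)=\f(\vec u,\vec v)+\kappa(\vec u/t)\cdot
  \bigl(\vec0,\,K(\vec v,t)-\h_0(\vec v)\bigr).$$
  The added term is supported in a cone $\|(\vec u,\vec v)\|\le C|t|$.
  There $K-\h_0=o(|t|)$ and $D(K-\h_0)=o(1)$, so $F$ extends by $\f$ to
  a $\cc^1$ map.  At a zero of $F$ with $t\ne0$ we would have $\vec
  u=\vec0$ and then $K(\vec v,t)=\mathbf0$.  So $F$ is a removal.

  For the third claim we may assume $k>0$.  If $n=q$, suspension
  preserves the index.  If $n<q$, or if $n>q$ and $q\le3$, then every
  map $S^{n-k-1}\to S^{q-k-1}$ is null-homotopic.

  Finally let $\f$ be real analytic.  Both removals constructed above
  equal $\f$ near each point $(\vec x,0)$ with $\vec x\ne\vec0$, so
  $G=(F-\f)/t$ is $\cc^1$ on a punctured ball.  By Whitney's
  approximation theorem (\cite{w}, Lemma 6), there is a real analytic
  $\tilde G$ on the punctured ball with
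  $$\|\tilde G-G\|+\|D\tilde G-DG\|<\min\{\tfrac12\|F\|,\|(\vec x,t)\|\}.$$
  Then $\f+t\tilde G$ is a removal that differs from $F$ by a $\cc^1$
  map.
\end{proof}

\section{Real analytic homotopy}\label{secan}

The main cases of the next Theorem are $q=2$ and $n=2,3$.  Let
$R=\co\{\vec x\}$ be the ring of convergent power series.  A bar denotes
conjugation of coefficients, and $A^*=\bar A^T$ for a matrix over $R$.
The Proof reduces the problem to Lemma \ref{herm}, which is stated and
proved afterward.

\begin{thm}\label{analytic}
  Let $\f:(\re^n,\vec0)\to\re^q$ be real analytic, with a locally
  inessential zero.  Suppose that either:
  \begin{itemize}
  \item $q=1$ or $n<q$; or,
  \item $q=2$ and $n\le3$.
  \end{itemize}
  Then $\f$ has a real analytic removal.  If $\f$ is a polynomial map,
  it has a polynomial removal.
\end{thm}
\begin{proof}
  The last claim follows from the first by Proposition \ref{known}.

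  Case 1.  If $q=1$, then $\f$ has constant sign off the origin, and one
  of $\f\pm t^2$ is a removal.  (This works for smooth $\f$ as well.)
  If $n<q$, the image of a small closed ball is a compact subanalytic
  set with empty interior.  The Curve Selection Lemma gives a real
  analytic curve $\mathbf c(s)$, with $\mathbf c(0)=\mathbf0$, that
  avoids this set for small $s>0$.  Take $F=\f(\vec x)-\mathbf c(t^2)$.

  Case 2.  $q=2$ and $n\in\{2,3\}$.

  Step 1.  (Common factors) Write $\f=\delta\cdot(a,b)$, with $a$ and
  $b$ coprime in $\re\{\vec x\}$.  The factor $\delta$ has no real zero
  off the origin, so we may assume $\delta\ge0$.  If $F$ is a removal of
  $(a,b)$, then $(\delta+t^2)F$ is a removal of $\f$.  If $a$ or $b$ is
  a unit, take $F=(a,b)$.  Otherwise $(a,b)$ has a locally inessential
  zero, and $I=aR+bR$ is a complete intersection ideal of height $2$.
  By Lemma \ref{herm}, it is enough to find an ideal $J$ such that
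  \begin{equation}\label{link}
    I:J=\bar J,\qquad R/J\mbox{ is Cohen--Macaulay of dimension }n-2.
  \end{equation}

  Step 2.  (The ideal for $n=2$) The algebra $Q=\re\{\vec x\}/(a,b)$ has
  finite dimension.  Let $J_0$ be an ideal of $Q$ that is maximal among
  those with $J_0^2=0$.  By a theorem of Eisenbud and Levine (\cite{el},
  Theorem 1.1), the absolute value of the index of $(a,b)$ is $\dim
  Q-2\dim J_0$.  So $\dim J_0=\frac12\dim Q$.  Since $Q$ is Gorenstein,
  the annihilator of $J_0$ has dimension $\dim Q-\dim J_0$, and
  therefore equals $J_0$.  The inverse image of $J_0\otimes\co$ in $R$
  satisfies (\ref{link}).

  Step 3.  (The ideal for $n=3$) The ideal $I$ has no embedded primes.
  Its primary components correspond to the branches of the complex curve
  $a=b=0$, and conjugation permutes them.  No branch is invariant:
  otherwise conjugation would lift to an antiholomorphic involution of
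  its normalization $(\co,0)$, and the fixed arc would give an arc of
  real zeros.  Let $J$ be the intersection of one primary component from
  each conjugate pair.  Then $I=J\cap\bar J$, and $J$ lies in no
  associated prime of $\bar J$, so $I:J=\bar J$.  The ring $R/J$ is
  unmixed of dimension $1$, so it is Cohen--Macaulay.
\end{proof}

\begin{lem}\label{herm}
  Let $a,b\in\re\{\vec x\}$ be coprime non-units, let $I=aR+bR$, and
  suppose $J$ satisfies {\rm(\ref{link})}.  Then there are a matrix
  $H=H^*$ and a column $w$ over $R$, and $c,e\in\re\{\vec x\}$ with $e$
  a unit, such that
  \begin{equation}\label{det}
    \det(H+iww^*)=e\cdot\bigl(a+i(b+ca)\bigr).
  \end{equation}
  With $\Delta=\det(H+iww^*+it^2\,{\rm Id})$, a real analytic removal of
  $(a,b)$ is
  $$F=e^{-1}\cdot({\rm Re}\,\Delta,\ {\rm Im}\,\Delta-c\,{\rm Re}\,\Delta).$$
\end{lem}
\begin{proof}
  Step 1.  (A square presentation) By (\ref{link}), $I\subseteq J$.  Let
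  $T=R/(a)$ and $N=J/(a)$.  The exact sequence $0\to N\to T\to R/J\to0$
  shows that $N$ has depth at least $n-1$.  Since $aN=0$, the
  Auslander--Buchsbaum formula gives a minimal resolution
  $$0\to R^k\stackrel{A}{\longrightarrow}R^k\to N\to0.$$
  Here $A(\vec0)=0$, and $aA^{-1}$ has entries in $R$.  Let
  $u_1,\ldots,u_k\in J$ represent the generators of $N$.

  Step 2.  (A Hermitian presentation) Since $\bar JJ\subseteq I$, there
  is a matrix $C$ with
  $$\bar u_iu_j\equiv C_{ij}b\pmod a.$$
  Replacing $C$ by $\frac12(C+C^*)$, assume $C=C^*$.  A homomorphism
  $\phi:N\to T$ satisfies $b\,\phi(m)=m\,\phi(b)$, and $b$ is not a zero
  divisor in $T$.  So $\phi\mapsto\phi(b)$ identifies ${\rm Hom}(N,T)$
  with $(I:J)/(a)=\bar J/(a)$.  Write each $\phi$ as the row of its
  values on $u_1,\ldots,u_k$.  Then $\bar u_i$ corresponds to row $i$ of
  $C$, so the rows of $C$ generate ${\rm Hom}(N,T)$.

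  A row $\phi\in R^k$ defines a homomorphism exactly when $\phi A=a\psi$
  for some row $\psi$.  The assignment $\phi\mapsto\psi$ induces a map
  ${\rm Hom}(N,T)\to R^k/R^kA$, which is onto because $aA^{-1}$ has
  entries in $R$.  Thus $CA=aU$, where the rows of $U$ generate
  $R^k/R^kA$.  As $A(\vec0)=0$, the matrix $U$ is invertible.  So
  $H=AU^{-1}$ presents $N$, and $H=aC^{-1}$ is Hermitian.

  Step 3.  (The determinant) At a prime $\mathfrak p$ of height one,
  $J_{\mathfrak p}=R_{\mathfrak p}$, so $N_{\mathfrak p}=R_{\mathfrak
    p}/(a)$.  Comparing lengths, $\det H$ and $a$ have the same order at
  every such prime.  So $\det H=ea$ for a real unit $e$, and the
  adjugate of $H$ is $eC$.  Choose $w$ with $\sum u_jw_j\equiv b\pmod
  a$.  Then $b\,w^*Cw\equiv b^2\pmod a$, so $w^*Cw=b+ca$ with $c$ real.
  Now (\ref{det}) follows from $\det(H+iww^*)=\det H+i\,w^*{\rm
    adj}(H)w$, and it gives $F(\vec x,0)=(a,b)$.

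  For real $\vec x$, real $t\ne0$, and $\xi\in\co^k\setminus\{0\}$,
  $${\rm Im}\,\bigl(\xi^*(H+iww^*+it^2\,{\rm Id})\xi\bigr)
  =|w^*\xi|^2+t^2\|\xi\|^2>0.$$
  So $\Delta\ne0$, and $F\ne\mathbf0$.
\end{proof}

\begin{rem}\label{algebraic}
  Steps 1 and 2 adapt to Hermitian matrices the known correspondence
  between self-linked ideals and symmetric matrices; see Kleiman and
  Ulrich \cite{ku}, and earlier work of Valla and Ferrand.  The matrix
  $C$ is modeled on Dixon's construction of determinantal
  representations of plane curves \cite{dixon}.  The proof of
  (\ref{det}) is purely algebraic.  It applies without change to the
  local ring of $\mathbb K(i)[\vec x]$ at the origin, for any real
  closed field $\mathbb K$.
\end{rem}

\section{Smooth vector fields in the plane}\label{secsm}

The Taylor series of a smooth map with an isolated zero can vanish along
real curves, so Theorem \ref{analytic} does not apply to it directly.
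The next Proof uses flat terms to connect $\f$ to a family of polynomial
maps.

\begin{thm}\label{smooth}
  A smooth map $\f:(\re^2,\vec0)\to\re^2$ with an isolated zero of index
  $0$ has a smooth removal.
\end{thm}
\begin{proof}
  Regard $\f$ as a complex valued function of $(x,y)$.  By Lemma
  \ref{damp}, we may assume that its Taylor series $\hat\f$ is not zero,
  and after a linear change, that $\hat\f(0,y)\ne0$.

  Step 1.  (Preparation) Let $\Pi$ be the product of the distinct
  irreducible Weierstrass polynomials in $\co[[x]][y]$ that divide
  $\hat\f$ or its conjugate.  It is real and squarefree, so it has
  finite Milnor number and is finitely determined (\cite{agv}, \S6).
  Truncate the coefficients of each factor at one high order in $x$.
  The product of the truncated factors is then $\Pi\circ\varphi$, for a
  real formal change of coordinates $\varphi$.  By unique factorization,
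  each original factor composed with $\varphi$ is a unit times a
  truncated factor.  Realize $\varphi$ by a smooth diffeomorphism, using
  Borel's Lemma.  Then apply the Malgrange Preparation Theorem for
  complex valued functions (\cite{h}, Theorem 7.5.5), and divide by the
  nonvanishing factor.  We may now assume that $\f=P(x,y)$ is a monic
  polynomial in $y$, and that the coefficients of $P-P_0$ are flat
  functions of $x$, where
  $$P_0=u\,h_1\cdots h_m\in\co[x,y].$$
  All these factors are Weierstrass polynomials.  The $h_l$ are real and
  irreducible in $\co[[x,y]]$, possibly with repetitions.  The factor
  $u$ is the product of the non-real irreducible factors, so it has no
  real zero off the origin.

  Step 2.  (Clusters of roots) Consider small $x>0$; the side $x<0$ is
  treated in the same way.  The roots of $P_0$ are Puiseux series.  So
  for some $C$, distinct roots are more than $2x^C$ apart, and non-real
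  roots have distance more than $x^C$ from $\re$.  Let $\gamma(x)$ be a
  real root, of multiplicity $m_\gamma$.  By Rouch\'e's Theorem, $P$ has
  $m_\gamma$ roots in the disk $|y-\gamma|<x^C$.  None is real; let
  $m_\gamma^+$ of them lie in the upper half-plane.  Let $P^\gamma$ be
  the monic polynomial with these $m_\gamma$ roots, written in the
  variable $y-\gamma$.  For $j\ge1$, its $j^{th}$ power sum is
  $$\frac1{2\pi i}\oint_{|y-\gamma|=x^C}(y-\gamma)^j
  \left(\frac{\partial_yP}{P}-\frac{\partial_yP_0}{P_0}\right)dy.$$
  This is flat, since $P-P_0$ is flat, while along the contour each
  derivative of $\gamma$, $1/P$, and $1/P_0$ is bounded by a power of
  $1/x$.  So the lower coefficients of $P^\gamma$ are flat.  Write
  $P=P^\circ\prod_\gamma P^\gamma$.  By polynomial division, $P^\circ$
  differs by flat terms from the factor of $P_0$ containing its non-real
  roots.

  Step 3.  (A polynomial family) Each $h_l$ has exactly two real
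  half-branches.  Any pair of signs on them is attained by some $k_l$
  among $\pm x^2$, $\pm x$, $\pm x^2\partial_yh_l$: use $\pm x$ for
  opposite signs on opposite sides of the $y$-axis, and the last choice
  for opposite signs on the same side.  Put
  $$M(x,y,s)=u\prod_{l=1}^m(h_l+isk_l).$$
  For $s>0$, this has no real zero near $(0,0)$ except $(0,0)$.  A real
  root of $h_l$ moves into the upper half-plane, as $s$ increases from
  $0$, exactly when $k_l\,\partial_yh_l<0$ at that root.  Choose the
  $k_l$ so that, for every $\gamma$, exactly $m_\gamma^+$ of the roots
  at $\gamma$ move upward.  Let $\rho(x)=e^{-1/x^2}$ and $\tilde
  P(x,y)=M(x,y,\rho(x))$.  Step 2 applies to $\tilde P$, with the same
  numbers $m_\gamma^+$.

  Step 4.  (A flat homotopy) For small $x\ne0$ we join $P$ to $\tilde P$
  by a smooth family $P_{[\theta]}$, $0\le\theta\le1$, of monic
  polynomials without real roots.  The coefficients of
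  $P_{[\theta]}-P_0$, and their $\theta$-derivatives, will be flat in
  $x$, uniformly in $\theta$.

  Join $P^\circ$ to $\tilde P^\circ$ linearly; by Rouch\'e's Theorem no
  real root occurs.  Next, $P^\gamma$ and $\tilde P^\gamma$ are maps
  from an interval into one connected open set, consisting of the monic
  polynomials with $m_\gamma^+$ roots above $\re$ and
  $m_\gamma-m_\gamma^+$ below.  So there is a smooth homotopy between
  them in that set.  Multiply all roots of this homotopy, in the
  variable $y-\gamma$, by a sufficiently flat $\eta(x)$.  Its lower
  coefficients become flat.  Connect its ends to $P^\gamma$ and $\tilde
  P^\gamma$ by letting the multiplier run linearly from $\eta(x)$ to
  $1$, and concatenate smoothly.  The product of these families is
  $P_{[\theta]}$.

  In particular $\tilde P$ has index $0$.  Interpolating between
  $\rho(x)$ and a constant shows that $M(\cdot,\cdot,s)$ has index $0$
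  for $s>0$.

  Step 5.  (Removal with a parameter) Let $\mathbb K$ be the real closed
  field of germs, as $s\to0^+$, of real analytic semialgebraic functions
  of $s$ (\cite{bcr}).  Regard $M$ as an element of $\mathbb K(i)[x,y]$,
  and follow Case 2 of the Proof of Theorem \ref{analytic}.  The real
  common factor $\delta$ vanishes only where $M$ does, so it has
  constant sign near, and off, the positive $s$-axis.  A basis and the
  multiplication table of the algebra $Q$ over $\mathbb K$ specialize to
  those at each small real $s>0$.  The existence of an ideal of half the
  dimension with square zero is a first order condition on that table.
  It holds for all small $s>0$, so it holds over $\mathbb K$, by
  Tarski--Seidenberg.

  By Remark \ref{algebraic}, we obtain (\ref{det}) with entries rational
  in $(x,y)$, regular at $(0,0)$, and with coefficients in $\mathbb
  K(i)$.  The formula for the removal then gives a polynomial in $\tau$,
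  $$\Phi(x,y,s,\tau)=M(x,y,s)+\sum_{j\ge1}\tau^j\Phi_j(x,y,s).$$
  The $\Phi_j$ are real analytic on a neighborhood of
  $\{(0,0)\}\times(0,s_0)$, and on that neighborhood $\Phi\ne0$ for
  $\tau\ne0$.

  Step 6.  (Patching) Let $\theta:\re\cup\{\infty\}\to[0,1]$ be smooth,
  equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$.  Put
  $\sigma(x,t)=\rho(x)+\theta(\frac t{3x})\rho(t)$, and
  $$F_1(x,y,t)=\left\{\begin{array}{cl}
  P_{[\theta(t/x)]}(x,y)&|t|<3|x|\\
  M(x,y,\sigma(x,t))&|t|>2|x|\\
  P_0(0,y)&x=t=0\end{array}\right\}.$$
  The first two formulas both give $\tilde P$ on their overlap.  The
  coefficients of $F_1-P_0$ are flat in $(x,t)$, so $F_1$ is smooth.  It
  equals $P$ at $t=0$, and vanishes only on the $t$-axis.

  On $\{t\ne0\}$, choose a smooth cutoff $\chi(x,y,t)$ equal to $1$ near
  the $t$-axis.  Take its support in the cone $\|(x,y)\|\le|t|$ and
  inside the set where the $\Phi_j(x,y,\sigma)$ are defined and $F_1=M(x,y,\sigma)$.  Let
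  $$F=F_1+\chi\sum_{j\ge1}\eta(t)^j\,\Phi_j(x,y,\sigma(x,t)).$$
  For sufficiently flat $\eta$, the added term extends smoothly by zero
  to $t=0$, and is smaller than $|F_1|$ wherever $0<\chi<1$.  Where
  $\chi=1$, $F=\Phi(x,y,\sigma,\eta(t))\ne0$.  So $F$ is a smooth
  removal.
\end{proof}

\section{Polynomial counterexamples}\label{secex}

This Section gives three different obstructions.  The first is the one
in Theorem \ref{c1}, and uses the polynomial Hopf map from Example 6.2
of \cite{cl}.

\begin{example}\label{hopf}
  For $k\ge1$, define $\f:\re^k\times\co^2\to\re^k\times\co\times\re$ by
  $$\f(\vec u,z_1,z_2)=(\vec u,\ 2z_1^2\bar z_2,\ |z_1|^4-|z_2|^2).$$
  The reduced map is the Hopf map composed with $(z_1^2,z_2)$, so its
  class is twice a generator of $\pi_3(S^2)\cong\mathbb Z$.  This class
  is non-zero, but its suspension in $\pi_4(S^3)\cong\mathbb Z/2$ is
  zero.  So $\f$ has a locally inessential zero, and a continuous
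  semialgebraic removal by \cite{cl}.  By Theorem \ref{c1} it has no
  $\cc^1$ removal.
\end{example}

Suspension loses no information for vector fields.  The obstruction
there comes from the geometry of cubic surfaces, through Lemma
\ref{rigid} below.

\begin{thm}\label{field}
  For each $n\ge3$ there is a polynomial map $\f:\re^n\to\re^n$ of
  degree $5$ such that:
  \begin{itemize}
  \item the origin is the only zero of $\f$, even in $\co^n$, and its
    index is $0$, and
  \item for each closed ball $B$ centered at the origin, every map close
    enough to $\f$ in $\cc^4(B)$ has a zero in $B$.
  \end{itemize}
  In particular, $\f$ has no $\cc^4$ removal.
\end{thm}
\begin{proof}
  It is enough to treat $n=3$.  For larger $n$, use $(\vec u,\f(\vec
  v))$.  Solving the first $n-3$ equations of a $\cc^4$-close map, as in
  Lemma \ref{reduce}, leaves a map $\cc^4$-close to $\f$.

  Step 1.  (A cubic and a quartic) Let $E=\{g_1=0\}\subseteq\co P^2$ be
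  a smooth real cubic, with a real flex as the identity of its group
  law.  The identity component of $E(\re)$ is a circle, so it contains a
  point $P$ of order $4$.  Choose real coordinates $[x:y:z]$ with
  $P=[0:0:1]$.  Twelve points of $E$ are cut out by a quartic exactly
  when their sum is zero.  Modulo $g_1$ and up to a scalar, the quartic
  is unique and depends continuously on the points.  So a real quartic
  form $g_2^*$ cuts out $12P$, and there are real quartics $g_2$
  arbitrarily close to $g_2^*$ that cut out twelve distinct real points.

  Let $\g=(g_1,g_2)$, with any real $g_2$ near $g_2^*$, and let
  $(d_1,d_2)=(3,4)$.  Then $\g$ has no zero on the line $z=0$ of $\co
  P^2$.  Let $\p=(p_1,p_2)$ be real polynomials in $(x,y,z)$ with $\deg
  p_i<d_i$.  By B\'ezout's Theorem, for each fixed $z$ the system
  $\g+\p=\mathbf0$ has twelve solutions $(x,y)\in\co^2$, counted with
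  multiplicity and depending continuously on the data.  Call $\g+\p$
  \underline{hyperbolic} if they are all real for every real $z$.  This
  is a closed condition.

  Step 2.  (The vector field) Among real quadratic forms, fix a
  complement $W_1$ to the span of the three partial derivatives of
  $g_1$, which are linearly independent.  Among real cubic forms, fix a
  complement $W_2$ to $\re g_1$.  Call $\p$ \underline{normalized} if
  the quadratic part of $p_1$ is in $W_1$ and the cubic part of $p_2$ is
  in $W_2$.  Let $p_{i,k}$ be the part of $p_i$ of degree $k$, and put
  $$|\p|=\max_{i,k}\|p_{i,k}\|^{1/(d_i-k)}.$$
  For $\lambda>0$, the rescaling
  \begin{equation}\label{scale}
    G_i(\vec x)\mapsto\lambda^{-d_i}G_i(\lambda\vec x),\qquad i=1,2,
  \end{equation}
  applied to $G=\g+\p$, fixes $\g$ and divides $|\p|$ by $\lambda$.  It
  preserves hyperbolicity and normalization.  The set $|\p|=1$ is
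  compact, so Lemma \ref{rigid} implies, for all $g_2$ close enough to
  $g_2^*$:
  \begin{equation}\label{nohyp}
    \mbox{$\p$ normalized and $\g+\p$ hyperbolic}\implies\p=\mathbf0.
  \end{equation}
  Fix such a $g_2$ that cuts out twelve distinct real points, and define
  $$\f=\left(g_1,\ g_2,\ \det\frac{\partial(g_1,g_2)}{\partial(x,y)}\right).$$
  The twelve intersections are transverse and have $z\ne0$, so $\f$
  vanishes only at the origin.  Also $\f(-\vec x)={\rm
    diag}(-1,1,-1)\,\f(\vec x)$.  The antipodal map of $S^2$ has degree
  $-1$ and this matrix has determinant $1$, so the index is $0$.

  Step 3.  (Normalizing a perturbation) Suppose nonvanishing maps
  $(G^\nu_1,G^\nu_2,K^\nu)$ converge to $\f$ in $\cc^4(B)$.  The
  quadratic Taylor term of $g_1$ at a point $\vec a$ is $\vec
  a\cdot\nabla g_1$.  So by the Inverse Function Theorem, there are
  points $\vec a_\nu\to\vec0$ where the quadratic Taylor term of
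  $G^\nu_1$ lies in $W_1$.  Translate $\vec a_\nu$ to the origin, and
  shrink $B$.  Next replace $G^\nu_2$ by $G^\nu_2-c_\nu G^\nu_1$, with
  $c_\nu\to0$, so that its cubic Taylor term at the origin lies in
  $W_2$.  Finally add a very small constant, if needed, so that
  $G^\nu_1(\vec0)\ne0$.  The new maps are still nonvanishing, and still
  converge to $\f$ in $\cc^4(B)$.

  Let $p^\nu_i$ be the Taylor polynomial of $G^\nu_i$ of degree $d_i-1$.
  Then $\p^\nu$ is normalized, and $0<\lambda_\nu=|\p^\nu|\to0$.  By
  Taylor's formula there are $\epsilon_\nu\to0$ such that, on $B$,
  \begin{equation}\label{taylor}
    \|D^j(G^\nu_i-g_i-p^\nu_i)(\vec x)\|\le
    \epsilon_\nu\|\vec x\|^{d_i-j},\qquad j=0,1.
  \end{equation}

  Step 4.  (A conserved count) Choose a disk $D$ about $(0,0)$ and
  $c>0$, with $\overline D\times[-c,c]\subseteq B$, so that the twelve
  lines of $V(\g)$ meet the plane $z=c$ inside $D$.  For large $\nu$,
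  $G^\nu=(G^\nu_1,G^\nu_2)$ has no zero on $\partial D\times[-c,c]$.  It
  also has no zero where $K^\nu=0$.  So the Brouwer degrees
  $$N_\pm=\deg\bigl(G^\nu(\cdot,\cdot,z),\ D\cap\{\pm
  K^\nu(\cdot,\cdot,z)>0\},\ \mathbf0\bigr)$$
  are defined and independent of $z\in[-c,c]$.  At $z=c$, for large
  $\nu$, there are twelve simple zeros, and at each one $K^\nu$ has the
  sign of the Jacobian.  Thus $N_+-N_-=12$.  It follows that at any
  level $z\in[-c,c]$ where the zeros of $G^\nu(\cdot,\cdot,z)$ in $D$
  are all simple, there are at least twelve of them.

  Step 5.  (The limit) Let $\tilde G^\nu$ be the rescaling (\ref{scale})
  of $G^\nu$ by $\lambda_\nu$.  The bound (\ref{taylor}) is unchanged by
  rescaling.  So a subsequence converges, in $\cc^1$ on compact sets, to
  $G=\g+\p$ with $\p$ normalized and $|\p|=1$.

  The twelve solutions of $G(\cdot,\cdot,z)=\mathbf0$ are simple for
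  large $z$, and hence for all but finitely many $z$.  Fix a real $z$
  where they are simple.  The zeros of $\tilde G^\nu(\cdot,\cdot,z)$
  stay bounded as $\nu\to\infty$.  Otherwise, dividing the $i^{th}$
  equation by $\|\vec x\|^{d_i}$ and using (\ref{taylor}) would give a
  unit vector in $V(\g)$ with last coordinate $0$.  So for large $\nu$
  these zeros are simple, and correspond one-to-one to the real zeros of
  $G(\cdot,\cdot,z)$.  By Step 4, at the level $\lambda_\nu z$, there
  are at least twelve.  So all solutions of $G(\cdot,\cdot,z)=\mathbf0$
  are real, and by continuity this holds for every real $z$.  This
  contradicts (\ref{nohyp}).
\end{proof}

\begin{rem}\label{facts}
  The condition in Step 1 says that the projective curve $G=\mathbf0$ is
  hyperbolic with respect to a line at infinity.  Kummer and Shamovich
  \cite{ks} found hyperbolic schemes with no hyperbolic smoothing; Lemma
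  \ref{rigid} is a rigidity statement of a related kind.  Its proof uses
  the following standard facts (\cite{bw}; \cite{dol}, Chapters 8 and 9).
  A normal cubic surface is a cone over a smooth cubic, or else has only
  rational double points.  A projective surface with at most rational
  double points and ample anticanonical class is rational and has
  $K^2\le9$.  Its Picard group embeds in that of its resolution, so is
  torsion-free.  Also, a normal finite cover of such a surface,
  unramified over the smooth locus, has at most rational double points
  (\cite{km}, Proposition 5.20).
\end{rem}

\begin{lem}\label{rigid}
  With the notation of Steps {\rm1} and {\rm2} above, if $\p$ is
  normalized and $G=(g_1,g_2^*)+\p$ is hyperbolic, then $\p=\mathbf0$.
\end{lem}
\begin{proof}
  Step 1.  (The curve is a union of lines) Let $(x_j(z),y_j(z))$ be the
  twelve solutions.  The only point at infinity of the curve
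  $G=\mathbf0$ is $P$, so $x_j(z)=o(|z|)$ as $z\to\infty$ in $\co$.
  Symmetric polynomials in the $x_j$ are entire functions of polynomial
  growth, so they are polynomials in $z$.  In particular, $\sum x_j^2$
  has degree at most $1$.  It is non-negative on $\re$, so it is
  constant.  Then the $x_j$ are bounded for real $z$, and their
  elementary symmetric functions are all constant.  The same holds for
  the $y_j$.  So the curve is supported on finitely many lines through
  $P$.

  Step 2.  (The cubic surface) Let $S\subseteq\co P^3$ be the closure of
  $\{G_1=0\}$, and let $H$ be its hyperplane class.  The section at
  infinity is the smooth curve $E$.  So $S$ is smooth along $E$, has
  finitely many singular points, and is normal.  Weil divisor classes on
  $S$ can be restricted to $E$.  The tangent line to $E$ at $P$ cuts out
  $2P+P'$, where $P'$ has order $2$.  Since $H|_E$ is three times the
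  identity point,
  \begin{equation}\label{orders}
    3P-H|_E\mbox{ has order }4,\qquad 3P'-H|_E\mbox{ has order }2.
  \end{equation}
  Let $Z\sim4H$ be the divisor cut on $S$ by $G_2$.  Its lines lie in
  the tangent plane $\Pi$ to $S$ at $P$.  The plane cubic $\Pi\cap S$
  meets infinity in $2P+P'$, so $Z$ contains at most two lines.  There
  are three cases.

  Case 1.  $S$ is not a cone, and $Z=12L$.  Then $4(3L-H)\sim0$, and by
  (\ref{orders}) the class $3L-H$ has order exactly $4$.  It defines a
  connected cyclic cover of $S$ of degree $4$, unramified over the
  smooth locus.  The anticanonical class of the cover is the pullback of
  $H$.  It is ample, with $K^2=12$, contradicting Remark \ref{facts}.

  Case 2.  $S$ is not a cone, and $Z=m_1L_1+m_2L_2$ with $L_1\ne L_2$
  and $m_1+m_2=12$.  Then $\Pi\cap S$ is a triangle $L_1+L_2+L_3$, where
  $L_3$ passes through $P'$ and not through $P$.  The surface is smooth
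  along this triangle, except possibly at the points $L_j\cap L_3$,
  $j=1,2$.  At such a point, the Morse Lemma with a parameter gives a
  local equation $\xi\zeta=\omega^{\alpha_j}$ for $S$, with
  $\Pi=\{\omega=0\}$ and $\alpha_j\ge1$.  So $\alpha_jL_3$ is Cartier
  there, and $L_j\cdot L_3=1/\alpha_j$.  From $L_1\cdot L_2=1$ and
  $L_j\cdot H=1$ we get $L_j^2=-1/\alpha_j$.  Therefore
  $$4=Z\cdot L_j=12-m_j-\frac{m_j}{\alpha_j},\qquad\mbox{so}\qquad
  m_j=\frac{8\alpha_j}{\alpha_j+1}\in\{4,6,7\}.$$
  Since $m_1+m_2=12$, this forces $m_1=m_2=6$ and $\alpha_1=\alpha_2=3$.
  Now $4H\sim6(H-L_3)$, so $2(3L_3-H)\sim0$.  The divisor $3L_3$ is
  Cartier and the Picard group is torsion-free, so $3L_3\sim H$.
  Restricting to $E$ contradicts (\ref{orders}).

  Case 3.  $S$ is a cone.  Its vertex is a point $\vec a\in\co^3$, and
  $G_1(\vec x)=g_1(\vec x-\vec a)$.  The quadratic part $-\vec
  a\cdot\nabla g_1$ lies in $W_1$, so $\vec a=\vec0$ and $p_1=0$.  The
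  only line of $S$ through $P$ is the ruling $L$, so $G_2$ and $g_2^*$
  both cut out $12L$.  Their quotient is constant on the normal
  projective surface $S$, and equals $1$ on $E$.  So $p_2$ vanishes on
  $S$, and is a constant multiple of $g_1$.  By normalization, $p_2=0$.
\end{proof}

The last obstruction is that the smoothings of a fixed isolated
hypersurface singularity fall into finitely many topological types,
while there are infinitely many choices for the other two components of
a map to $\re^3$.

\begin{thm}\label{tori}
  For all $n>q\ge3$, there is a polynomial map $\f:\re^n\to\re^q$ with a
  locally inessential zero and no smooth removal.
\end{thm}
\begin{proof}
  By Lemma \ref{reduce}, it is enough to treat $q=3$ and $n\ge4$.

  Step 1.  (A cone over two tori) Embed an $(n-2)$-torus $T$ in an open
  hemisphere of $S^{n-1}$, using the standard unknotted torus if $n=4$.
  Then $T\cup(-T)$ is the regular zero set of an even smooth function.
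  Approximate that function in $\cc^1$ by a real form $g$ of even
  degree, chosen with no complex critical point except the origin.  The
  link $L=V(g)\cap S^{n-1}$ is isotopic to $T\cup(-T)$.

  Let $G_\lambda=g+\sum\lambda_je_j$, where $e_1=1,e_2,\ldots$ are
  monomials forming a basis of the Milnor algebra of $g$.  By the
  versality theorem (\cite{agv}, \S8), any smooth $F_1(\vec x,t)$ with
  $F_1(\vec x,0)=g(\vec x)$ satisfies, near the origin,
  \begin{equation}\label{versal}
    F_1(\varphi_t(\vec x),t)=G_{\lambda(t)}(\vec x).
  \end{equation}
  Here $\varphi_t$ is a smooth family of local diffeomorphisms,
  $\varphi_0$ is the identity, and $\lambda(t)$ is smooth with
  $\lambda(0)=0$.

  Step 2.  (Finitely many subspaces) Let $X_\lambda$ be the zero set of
  $G_\lambda$ in the closed unit ball.  For $\lambda$ in a small ball
  $\Lambda$, the sets $X_\lambda\cap S^{n-1}$ form a trivial bundle, so
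  their cohomology is identified with that of $L$.  Let $\Lambda'$
  consist of those $\lambda\in\Lambda$ for which $G_\lambda$ has no
  critical point on $X_\lambda$.  This set is open, dense by Sard's
  Theorem, and semialgebraic, so it has finitely many components.  By
  Ehresmann's Theorem, the image
  $$Y_\lambda={\rm im}\bigl(H^1(X_\lambda;\mathbb Q)\to H^1(L;\mathbb Q)\bigr)$$
  is constant on each component.

  Each $Y_\lambda$ is a proper subspace.  Otherwise there would be $n-2$
  classes on $X_\lambda$ restricting to a basis on one torus and to zero
  on the other.  Their cup product would have non-zero value on the
  boundary of the compact oriented manifold $X_\lambda$, which is
  impossible.

  Step 3.  (The other components) Let $\alpha\in H^1(L;\mathbb Z)$ be
  represented by $\phi:L\to S^1\subseteq\co$, and write
  $$\phi(\vec x)^2=\bigl(\phi(\vec x)\phi(-\vec x)\bigr)\cdot
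  \bigl(\phi(\vec x)\overline{\phi(-\vec x)}\bigr).$$
  The first factor is even, so it is uniformly approximated on $L$ by a
  complex form $k_0$ of even degree.  The second has even real part and
  odd imaginary part, so it is approximated by $k_1+ik_2$, for real
  forms $k_1$ of even degree and $k_2$ of odd degree.  By homogeneity of
  each $k_j$, the polynomial $k=k_0(k_1+ik_2)$ has no zero on
  $V(g)\setminus\{\vec0\}$.  Its class on $L$ is $2\alpha$.  Taking the
  degrees positive, for each $N\ge1$ the map
  $$\f=(g,k^N):\re^n\to\re\times\co$$
  has an isolated zero.  We choose $\alpha$ outside all the $Y_\lambda$,
  and $N$, so that this zero is locally inessential.

  If $n\ge5$, take any such $\alpha$.  The group
  $\pi_{n-1}(S^2)\cong\pi_{n-1}(S^3)$ is finite, by Serre's theorem.
  Passing from $k$ to $k^N$ composes the map with a self-map of $S^2$ of
  degree $N$.  That self-map is covered, up to homotopy, by a self-map
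  of the group $S^3$ of degree $N^2$, so it acts by multiplication by
  $N^2$.  Take $N$ to be the order of $\pi_{n-1}(S^2)$.

  If $n=4$, take $N=1$.  The homotopy class of $\f$ on $S^3$ depends
  only on the class of $k$ on $L$.  Let that class have coordinates
  $(a_1,b_1)$ and $(a_2,b_2)$ in the standard bases of the two tori.
  Represent it by maps to $S^1$ with linear argument.  The inverse
  images of two generic rays in $\{0\}\times\co$ are then parallel torus
  links on each torus, and the tori lie in opposite hemispheres.  So the
  Hopf invariant is $\pm a_1b_1\pm a_2b_2$, with fixed signs.  This
  quadratic form defines an irreducible quadric, contained in no
  hyperplane, whose integer points are Zariski dense.  So it has an
  integer zero $\alpha$ outside the finitely many $Y_\lambda$.

  Step 4.  (No removal) Suppose $(F_1,K)$ is a smooth removal of $\f$.
  By (\ref{versal}), we may assume $F_1(\vec x,t)=G_{\lambda(t)}(\vec
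  x)$ for $\|\vec x\|\le r$, with some $r<1$.  Fix a small $t\ne0$.
  Then $K(\cdot,t)$ has no zero on $X_\lambda\cap\{\|\vec x\|\le r\}$
  for $\lambda=\lambda(t)$, and by compactness the same holds for a
  nearby $\lambda\in\Lambda'$.  For small $\lambda$, $|k^N|$ has a
  uniform positive lower bound on $X_\lambda\cap\{\|\vec x\|\ge r/2\}$,
  and for small $t$, $K(\cdot,t)$ is uniformly close to $k^N$.  A cutoff
  function therefore joins the two to a nonvanishing function on
  $X_\lambda$, equal to $k^N$ on the boundary.  So $2N\alpha\in
  Y_\lambda$, contrary to the choice of $\alpha$.
\end{proof}

\end{document}
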